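# Separating Deliberation from Noise in Heterogeneous Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a population whose members sometimes maximize a preference (System 2) and sometimes choose with noise (System 1). Preferences, cognitive weights, and noise distributions vary freely across people. The analyst sees only aggregate choice probabilities, with no covariates and no repeated observations. On a continuum of alternatives, these data identify the share of deliberate choices and the choice function of each system. With full-support errors of median zero, they also identify the choices that would be made without error. If each person's errors are i.i.d., they identify the entire distribution of the underlying rankings. For any finite number of types in general position, menus of five alternatives suffice. In the worst case, $N$ types and menus of size $s$ leave an error of order $(\log N)/s$, up to a logarithmic factor. On a finite set of $n$ alternatives the sharp order is $\sqrt{(\log N)/n}$, so approximate identification fails only with exponentially many types.

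## 1 Introduction

Dual-system theories attribute some decisions to slow reasoning and others to fast, error-prone intuition (Kahneman, 2011). The distinction matters for policy. If the people who take an unpopular option really prefer it, removing it harms them. If they take it by mistake, removing it helps them. An analyst would therefore like to know how much of the variation in observed choice reflects taste and how much reflects noise.

Masatlioglu and Vu (2026) answer this question for a single decision maker. In their Dual-System Thinking (DST) model,

$$\rho(x,S)=\alpha\,\mathbb 1(x\text{ is }\succ\text{-best in }S)+(1-\alpha)\frac{w(x)}{\sum_{y\in S}w(y)},$$

and the cognitive weight $\alpha$, the preference $\succ$, and the Luce weights $w$ are unique. Their analysis leaves two issues open. It depends on the Luce form, and they propose the study of other formulations. It also depends on homogeneity: they show that mixtures of DST agents approximate every random utility model (RUM). Since a RUM on a finite set is also a mixture of perfectly rational agents, aggregate data seem unable to tell deliberation from noise.

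This paper shows that the difficulty arises only when alternatives are few relative to the variety of people. We allow any distribution of preferences and cognitive weights. We also replace the Luce rule by an arbitrary rule with independent errors, which may differ across people and across alternatives.

First, on a continuum of alternatives, aggregate choice identifies the share of deliberate decisions and the behavior of each system (Theorem 1). If errors have full support and median zero, we can compute the choices that would be made without them. If each person's errors are identically distributed, the whole distribution of the underlying rankings is identified. The error distributions are unknown throughout.

Second, the framework contains every RUM. Theorem 2 shows that it is characterized by the Block–Marschak inequalities alone.

Third, small menus often carry all the information. For any finite number of types in general position, choices from menus of at most five alternatives determine choices from all menus, even if the analyst entertains every RUM as a rival (Theorem 3). Without general position, Theorem 4 determines the worst-case error up to a logarithmic factor.

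Finally, the conclusions survive on finite sets. With $n$ alternatives and $N$ types, the worst-case error has order $\sqrt{(\log N)/n}$ (Theorem 5). In particular, heterogeneous DST is approximately identified whenever $\log N=o(n)$, and it can fail to be when $\log N$ is proportional to $n$.

One idea underlies these results. An alternative is chosen when it beats all its competitors, and for a given person these contests are independent once its utility is fixed. Variation in large menus thus supplies the repeated measurements that would otherwise require panel data.

Section 2 presents the model, its identification, and its characterization. Section 3 treats small menus and Section 4 treats finite sets. Section 5 reviews the literature and Section 6 concludes. All proofs are in the appendix.

## 2 Model

Let $X=[0,1]$ with Lebesgue measure $\lambda$, which we interpret as the distribution from which alternatives are drawn. Every atomless standard probability space can be relabeled in this way, and we assume no link between behavior and the order or distance on $X$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\lambda)$. All functions are Borel, and equalities between them hold almost everywhere. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences.

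A random choice function $\rho$ assigns a probability distribution to each finite menu. We write $\rho(x;y_1,\dots,y_s)$ for the probability that $x$ is chosen from $\{x,y_1,\dots,y_s\}$.

**Definition 1.** A *type* assigns to each alternative $x$ a random utility $U(x)$, whose law is a Borel function of $x$. Utilities of distinct alternatives are independent, and two alternatives drawn from $\lambda$ tie with probability zero. The type chooses the alternative with the highest realized utility.

After an increasing transformation, $U(x)$ is uniform on $[0,1]$ when $x$ is drawn from $\lambda$. A type is then the joint law $\pi$ of $(x,U(x))$, a probability on $X\times[0,1]$ with uniform marginals. A *population* is a probability distribution $\eta$ over types. It generates $\rho$ by averaging their choice probabilities.

The *profile* of a type at level $t$ is the function

$$P_t(y)=\Pr\big(U(y)\le t\big).$$

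It records how often each alternative falls short of the standard $t$. Profiles are increasing in $t$ and satisfy $\langle P_t,1\rangle=t$. Hence

$$\|P_t-P_{t'}\|^2\le \int|P_t-P_{t'}|\,d\lambda=|t-t'|. \tag{1}$$

A profile is *crisp* if it takes only the values 0 and 1. A type is *deliberate* if its utilities are nonrandom, so that it maximizes a fixed preference and its profiles are crisp. A type is *noisy* if $P_t$ is not crisp for almost every $t$.

**Definition 2.** A *dual-system population* has the form $\eta=\alpha\eta_2+(1-\alpha)\eta_1$, where $\alpha\in[0,1]$, $\eta_2$ is a population of deliberate types, and $\eta_1$ is a population of noisy types. We write $\rho_2$ and $\rho_1$ for their choice functions.

**Example 1 (Heterogeneous DST).** A Luce rule is the noisy type $U(y)=\log w(y)+\varepsilon_y$ with standard Gumbel errors. Its profiles have the form $e^{-\tau w}$ with $\tau>0$. Any distribution of DST agents is therefore a dual-system population, in which $\alpha$ is the average cognitive weight.

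**Example 2 (Unknown errors).** A type has *additive errors* if $U(y)=v(y)+\varepsilon_y$, where each $\varepsilon_y$ has a continuous and strictly increasing distribution function on $\mathbb R$. These distributions may depend on both the type and the alternative. Such a type is noisy. The function $v$ may represent salience, or a true preference that is implemented imperfectly.

### 2.1 Identification

Draw a type $\pi$ from $\eta$, draw $(x,t)$ from $\pi$, and set $P=P_t$. We call the joint law $Q$ of $(x,P)$ the *signature* of the population, and we write $\mu$ for the law of $P$. Given the type and $(x,t)$, the probability that $x$ beats $y_1,\dots,y_s$ is $\prod_l P(y_l)$. Thus, for bounded functions $\varphi_0,\dots,\varphi_s$,

$$\int\rho(x;y_1,\dots,y_s)\,\varphi_0(x)\prod_{l=1}^s\varphi_l(y_l)\,d\lambda^{s+1}=E_Q\Big[\varphi_0(x)\prod_{l=1}^s\langle P,\varphi_l\rangle\Big]. \tag{2}$$

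Choice probabilities are therefore moments of the signature.

An object is *identified* in a class of populations if it is the same for any two members that generate the same $\rho$. Statements about a system presume that it has a positive share. We describe the ranking induced by $v$ through its rank function $y\mapsto\lambda\{z:v(z)<v(y)\}$.

**Theorem 1.** *Two populations generate the same random choice function if and only if they have the same signature. Moreover, the following hold for dual-system populations.*

*(i) The share $\alpha$ and the choice functions $\rho_1$ and $\rho_2$ are identified.*

*(ii) Suppose that every noisy type has additive errors with median zero, and that its $v$ has null level sets. Then the error-free choice function*

$$\rho_1^*(x;y_1,\dots,y_s)=\eta_1\{v(x)>v(y_l)\text{ for all }l\}$$

*is identified.*

*(iii) Suppose that every noisy type has additive errors that are identically distributed across alternatives. Then the distribution of the rankings induced by $v$ is identified. If the noisy types are Luce rules, the distribution of their weights is identified, with each weight function taken up to scale.*

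The theorem places no restriction on the number of types. Part (i) recovers, for every pair $x,y$ outside a null set, the fraction of deliberate decisions that favor $x$ over $y$. Parts (ii) and (iii) are of interest even when $\alpha=0$. If $v$ is true utility, they recover what the population prefers, although no one ever chooses without error.

Part (iii) contrasts with the classical fact that a distribution of deterministic preferences is not identified (Fishburn, 1998). A crisp profile reveals a single lower contour set, and such sets can be reassembled into different rankings. A profile with i.i.d. errors is a strictly decreasing transformation of $v$, so it reveals the entire ranking. Noise thus helps identification.

Two limits should be kept in mind. The population $\eta_2$ is identified only up to its choice function. The data also do not reveal which noisy type belongs to the same person as which deliberate type.

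### 2.2 Behavioral Characterization

One might worry that independence across alternatives is a strong restriction. The next result shows that it has no testable content beyond random utility.

**Axiom 1 (Block–Marschak).** For almost every finite set $Y$ of each size, and all $x\in S\subseteq Y$,

$$\sum_{S\subseteq T\subseteq Y}(-1)^{|T\setminus S|}\rho(x;T\setminus x)\ge0.$$

**Theorem 2.** *A random choice function is generated by a population if and only if it satisfies Axiom 1.*

Every RUM on $X$ therefore has a unique signature. Independence matters for interpretation: a shock that is common to a set of alternatives of positive measure counts as taste, and a shock that is specific to one alternative counts as noise.

**Remark 1 (Tripleton menus detect noise).** Let $(e_i)$ be the Haar basis of $L^2(\lambda)$. By (2) and Parseval's identity,

$$E\langle P,1-P\rangle=\frac12-\sum_i\int\rho(x;y,z)\,e_i(y)e_i(z)\,d\lambda^3 .$$

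The left side vanishes exactly when almost every type is deliberate. Hence $\rho$ is generated by deliberate types alone if and only if it satisfies Axiom 1 and the right side is zero.

Binary menus cannot perform this test. A population that chooses uniformly at random has the same binary choices as one split evenly between two opposite preferences. The expression above equals $1/6$ for the first population and $0$ for the second.

## 3 Small Menus

Theorem 1 uses menus of every size. We now limit their size. In this section the true population is restricted, but its rivals are not. By Theorem 2, they range over all RUMs.

### 3.1 Out-of-Sample Prediction

Let $\mathcal A_r$ be the linear span of all products of at most $r$ functions $P\mapsto\langle P,\varphi\rangle$ with $\varphi$ bounded. A population is *$r$-complete* if $\mathcal A_r$ is dense in $L^4(\mu)$.

**Theorem 3.** *Suppose a population is $r$-complete. Any population that agrees with it on menus of at most $4r+1$ alternatives has the same signature, and hence agrees with it on all menus.*

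We verify completeness in two leading cases. Call a distribution $G$ *invertible* if its characteristic function is nonzero on a dense set. Gumbel and normal distributions are invertible, as are point masses.

Say that $v_1,\dots,v_N$ are in *general position* if two conditions hold. Each $v_i$ has a positive density on $\mathbb R$ under $\lambda$. In addition, bounded functions $h_i$ satisfy $\sum_i h_i(v_i)=0$ only if each $h_i$ is constant.

**Proposition 1.**

*(i) A population of finitely many types $U=v_i+\varepsilon$ is 1-complete if the $v_i$ are in general position and each type has i.i.d. errors with an invertible distribution $G_i$.*

*(ii) Suppose that alternatives have attributes $(z_0,z)$ with a positive density on $\mathbb R^{1+d}$. Let deliberate types have utility $z_0+\beta\cdot z$. Let noisy types have utility $z_0+\beta\cdot z+\varepsilon$, where the errors have a common continuous, strictly increasing, and invertible distribution. Let $\beta$ have an arbitrary distribution within each system. Then each system is 1-complete, and the dual-system population is 3-complete.*

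General position holds if $(v_1,\dots,v_N)$ has a positive density on $\mathbb R^N$. It also holds for any number of pairwise non-collinear linear utilities of attributes that have a positive density on $\mathbb R^d$, $d\ge2$.

In case (i), menus of five alternatives deliver all the conclusions of Theorem 1, however many types there are. In case (ii), thirteen suffice for a continuum of types in both systems. The analyst need not observe the attributes, know the errors, or know that the population has either form.

### 3.2 Worst-Case Bounds

Without completeness, small menus may give only partial identification. We measure the remaining error by the Wasserstein distance

$$W(\mu,\mu')=\inf E\|P-P'\|,$$

where the infimum is over couplings of $\mu$ and $\mu'$. Proposition 2 below translates this distance into the parameters of the DST model.

**Theorem 4.** *Let $s\ge2$.*

*(i) If a population has at most $N$ types, then every population that agrees with it on menus of at most $s+1$ alternatives satisfies*

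$$W(\mu,\mu')\le C\,\frac{\log(Ns)}{s}.$$

*(ii) For each integer $d$ with $\log s\le d\le s$, there are two populations that agree on these menus and satisfy $W(\mu,\mu')\ge c\,d/s$. Each consists of at most $(Cs/d)^{d+1}$ Luce types with weights in $[1,2]$.*

Over the range covered by (ii), the bounds differ by a factor of order at most $\log s$. They also locate the threshold. As $s$ grows, the worst-case error tends to zero if and only if $\log N=o(s)$. For the necessity, take $d$ to be a small multiple of $s$.

## 4 Finite Sets of Alternatives

Now let $X$ have $n$ elements and let $\lambda$ be uniform. A type consists of independent, continuously distributed utilities. A deliberate type is one whose utilities lie in disjoint intervals. Profiles, $\mu$, and $W$ are defined as before, and (1) still holds. This setting contains the heterogeneous model of Masatlioglu and Vu (2026), with two of our types for each of their agents.

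**Theorem 5.**

*(i) Let $2\le s<n$, and consider two populations with at most $N$ types each. Suppose that for each $j\le s$, the average of $|\rho(x;T)-\rho'(x;T)|$ over all $x$ and all $j$-element sets $T\not\ni x$ is at most $\epsilon$. Then*

$$W(\mu,\mu')\le C\sqrt{\frac{\log(Ns)}{s}}+3^s\epsilon .$$

*(ii) For each integer $d$ with $\log n\le d\le n/2$, there are two populations that agree on all menus and satisfy $W(\mu,\mu')\ge c\sqrt{d/n}$. Each consists of at most $C^d$ Luce types with weights in $[1,2]$.*

With exact data on all menus, the worst-case error therefore has exact order $\sqrt{(\log N)/n}$ for $n^C\le N\le 2^n$. The upper bound holds at every parameter value, with no genericity condition.

Part (i) also tolerates measurement error. For a fixed target accuracy, menus of size $O(\log N)$ and a precision $\epsilon$ that is polynomial in $1/N$ suffice. Polynomial precision is needed, because $N$ rankings sampled from any RUM reproduce it with expected average error at most $N^{-1/2}$.

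**Proposition 2.** *Consider two dual-system populations, on a finite set or on the continuum. Suppose their noisy types are Luce rules with weights in $[1/K,K]$, normalized to have mean one. There is a constant $C_K$, depending only on $K$, such that*

$$\Big|(1-\alpha)\int f(w)\,d\eta_1-(1-\alpha')\int f(w)\,d\eta_1'\Big|\le C_K\,W(\mu,\mu')$$

*for every 1-Lipschitz $f$ with $|f|\le1$. In particular, $|\alpha-\alpha'|\le C_KW(\mu,\mu')$. If the populations agree on binary menus, the same bound holds for the average over pairs of $|\alpha\rho_2(x;y)-\alpha'\rho_2'(x;y)|$.*

The share of deliberate choice, the distribution of Luce weights, and the pairwise support for each alternative under System 2 are thus all approximately identified when $\log N=o(n)$. With exponentially many types, even $\alpha$ can be lost. By Carathéodory's theorem, any Luce rule is a mixture of at most $n2^{n-1}$ preferences.

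## 5 Literature Review

We relate our results to three lines of work: stochastic choice theory, the identification of mixtures, and the methods used in our proofs.

Block and Marschak (1960) and Falmagne (1978) characterize random utility on finite sets. Falmagne's construction, as interpreted by Barberà and Pattanaik (1986), recovers the distribution of lower contour sets. The signature extends this object by separating taste from noise within those sets. Turansick (2022) and Chambers and Turansick (2025) study when a distribution of deterministic preferences is unique. Gul and Pesendorfer (2006) and Apesteguia, Ballester, and Lu (2017) obtain uniqueness by restricting preferences.

Duplicates and large menus have long been used to expose the role of errors (Yellott, 1977; Gul, Natenzon, and Pesendorfer, 2014). Masatlioglu and Vu (2026) observe that in DST the share of the best product converges to $\alpha$ as inferior replicas are added. Lu and Saito (2022) distinguish mixed logit from pure characteristics models using observed characteristics. We require neither known duplicates nor characteristics. Alós-Ferrer, Fehr, and Netzer (2021) recover preferences under unknown noise from response times, whereas we use menu variation. The median restriction in Theorem 1(ii) goes back to Manski (1975).

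Regarding mixtures, McFadden and Train (2000) show that mixed logit approximates every RUM. Nonparametric identification results typically rely on observed covariates (Ichimura and Thompson, 1998; Fox, Kim, Ryan, and Bajari, 2012; Fox and Gandhi, 2016). Results based on menu variation concern two preferences (Manzini and Mariotti, 2018) or two Luce rules (Chierichetti, Kumar, and Tomkins, 2018; Tang, 2020; Zhang, Zhang, Loh, and Liang, 2022). Kops, Manzini, Mariotti, and Pasichnichenko (2026) study generic identification of behavioral types. We know of no earlier result that separates taste from noise under unrestricted heterogeneity using aggregate menu data alone, or that gives the bounds in Theorems 3–5.

Several of our tools are borrowed. The uniqueness of the signature is a moment argument in the manner of de Finetti. Theorem 2 adapts the permutation limits of Hoppen, Kohayakawa, Moreira, Ráth, and Sampaio (2013). The fourth-moment argument for Theorem 3 is in the spirit of Král' and Pikhurko (2013), and completeness is a familiar condition in econometrics (Newey and Powell, 2003). Bounds on Wasserstein distance from matching moments appear in Li, Rabani, Schulman, and Swamy (2015) and Tian, Kong, and Valiant (2017). Our dimension-free bound combines polynomial approximation of the exponential (Sachdeva and Vishnoi, 2014) with random Fourier features (Rahimi and Recht, 2007).

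## 6 Conclusion

The separation of deliberate from automatic choice requires neither a representative agent nor a Luce rule. It requires that errors be specific to alternatives and that alternatives be plentiful relative to the variety of people. The number of alternatives needed grows only logarithmically with the number of types.

Several questions remain. We do not know whether five is the smallest menu size in Theorem 3 when $r=1$, or whether the logarithmic gap in Theorem 4 can be closed. We have also not developed computationally efficient estimators.

## Appendix: Omitted Proofs

### A.1 Proof of Theorem 1

By (2), the signature determines $\rho$. Conversely, the bounded variables $x$ and $\langle P,\mathbb 1_A\rangle$, for dyadic intervals $A$, determine $(x,P)$. Equation (2) gives all their joint moments, and hence their joint law.

**Part (i).** The profile $P$ is crisp almost surely under $\eta_2$ and almost never under $\eta_1$. Hence $\alpha=\mu\{P\text{ is crisp}\}$. Conditioning $Q$ on this event and on its complement gives the signatures $Q_2$ and $Q_1$ of the two systems. These determine $\rho_2$ and $\rho_1$.

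**Part (ii).** Let $\bar P(y)$ be the upper limit of the averages of $P$ over the dyadic intervals shrinking to $y$. This is a Borel function of $(P,y)$.

Fix a noisy type. The map $t\mapsto\Pr(U(y)\le t)$ is continuous and strictly increasing on $[0,1]$. By Lebesgue's differentiation theorem, for almost every $y$ it equals $\bar P_t(y)$ at all rational $t$. By monotonicity and continuity, it then does so at all $t$.

Let $m(y)$ be the median of the normalized utility $U(y)$. Then $m$ is a strictly increasing transformation of $v$, and $\bar P_t(y)>1/2$ exactly when $t>m(y)$.

Given the type and $x$, the variable $\bar P(x)$ is uniform. So the event $|\bar P(x)-1/2|<\delta$ has probability $2\delta$, and it confines $t$ to an interval that shrinks to $m(x)$ as $\delta\to0$. Since $m$ has null level sets, dominated convergence gives, for every bounded $\varphi$ on $X^{s+1}$,

$$\int\varphi\,\rho_1^*\,d\lambda^{s+1}=\lim_{\delta\to0}\frac1{2\delta}\int E_{Q_1}\Big[\varphi(x,\mathbf y)\,\mathbb 1\{|\bar P(x)-\tfrac12|<\delta\}\prod_l\mathbb 1\{\bar P(y_l)>\tfrac12\}\Big]d\lambda^s(\mathbf y).$$

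The right side depends only on $Q_1$.

**Part (iii).** Almost surely $P(y)=G(\tau-v(y))$ for some $\tau\in\mathbb R$ and some strictly increasing $G$. Hence the rank function of $v$ is $y\mapsto\lambda\{z:P(z)>P(y)\}$, a fixed Borel function of $P$. Its law is determined by $Q_1$. For a Luce type, $-\log P$ is proportional to $w$. ∎

### A.2 Proof of Theorem 2

We use Falmagne's (1978) theorem: on a finite set, a random choice function satisfies the Block–Marschak inequalities if and only if it is generated by a random linear order. Necessity follows at once.

For sufficiency, draw $x_1,\dots,x_n$ independently from $\lambda$. Given these points, draw a linear order from a distribution that generates $\rho$ on their subsets. Choosing the distribution of least Euclidean norm makes this step measurable. Let $t_i$ be the rank of $x_i$ from the bottom, divided by $n$. Let $\pi_n$ be the empirical law of the pairs $(x_i,t_i)$.

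Probability measures on $[0,1]^2$ form a compact space. So, along a subsequence, $\pi_n$ converges in law to a random measure $\pi$. Both marginals of $\pi$ are almost surely uniform, so the law of $\pi$ is a population.

For continuous $\varphi$, define

$$\Phi(\pi)=\int\varphi(x_0,\dots,x_s)\,\mathbb 1\{t_0>t_l\text{ for all }l\ge1\}\,d\pi^{s+1}.$$

This functional is bounded, and it is continuous at every measure whose second marginal is atomless. Thus $E\Phi(\pi_n)\to E\Phi(\pi)$.

All but a fraction $O(s^2/n)$ of index tuples have distinct entries. Each such tuple contributes $\int\varphi\rho\,d\lambda^{s+1}$ in expectation. Hence $E\Phi(\pi)=\int\varphi\rho\,d\lambda^{s+1}$ for every $\varphi$ and $s$, and the population generates $\rho$. ∎

### A.3 Proof of Theorem 3

Let $Q'$ and $\mu'$ belong to the rival. By (2),

$$E_{Q'}[\varphi_0(x)f(P)]=E_Q[\varphi_0(x)f(P)] \tag{3}$$

for all bounded $\varphi_0$ and all $f\in\mathcal A_{4r}$.

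Taking $\varphi_0=1$ and $f=g^4$ shows that the identity map on $\mathcal A_r$ is an isometry from the norm of $L^4(\mu)$ to that of $L^4(\mu')$. By completeness, it extends to a linear isometry $J:L^4(\mu)\to L^4(\mu')$ with $J1=1$. By (3) and Hölder's inequality, all $f,f_1,\dots,f_4\in L^4(\mu)$ satisfy

$$\int\prod_{i=1}^4Jf_i\,d\mu'=\int\prod_{i=1}^4f_i\,d\mu,\qquad E_{Q'}[\varphi_0\,Jf]=E_Q[\varphi_0f]. \tag{4}$$

Let $f$ and $g$ be bounded. Expand the square below and apply the first identity in (4) to each term, using $J1=1$:

$$\int\big(J(fg)-Jf\,Jg\big)^2d\mu'=\int(fg-fg)^2d\mu=0.$$

So $J$ is multiplicative on bounded functions. It fixes each function $\langle P,\varphi\rangle$, and hence every polynomial in these functions. The second identity in (4) now gives (3) for polynomials of all degrees. As in A.1, $Q'=Q$. ∎

### A.4 Proof of Proposition 1

By the Hahn–Banach theorem, $r$-completeness holds if no nonzero $h\in L^{4/3}(\mu)$ is orthogonal to $\mathcal A_r$. Orthogonality to $\mathcal A_1$ implies $\int h(P)P\,d\mu=0$. We work with unnormalized utility levels $\tau$ and use the following fact.

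$(*)$ Let $G$ be invertible and let $m$ be a finite signed measure on $\mathbb R$. If $a\mapsto\int G(\tau-a)\,dm(\tau)$ is almost everywhere constant, then $m=0$.

Indeed, this function is the upper tail of the convolution of $m$ with the law of $-\varepsilon$. A constant tail forces that convolution to vanish. Taking Fourier transforms gives $\hat m=0$ on a dense set, so $m=0$.

**Part (i).** Let $h$ be orthogonal to $\mathcal A_1$. Weighting the joint law of the type and the level $\tau$ by $h$ gives finite signed measures $m_i$ with

$$\sum_i\int G_i(\tau-v_i(y))\,dm_i(\tau)=0.$$

By general position, each summand is constant. By $(*)$, each $m_i=0$. Hence $h=0$.

**Part (ii).** Consider one system, with $G$ a point mass for System 2. Weighting by $h$ gives a finite signed measure $m$ on pairs $(\tau,\beta)$ such that

$$\int G(\tau-\beta\cdot z-z_0)\,dm(\tau,\beta)=0$$

for almost every $(z_0,z)$. By $(*)$, for almost every $z$ the image of $m$ under $\tau-\beta\cdot z$ vanishes. Thus $\hat m(\xi,-\xi z)=0$ for all $\xi$ and almost every $z$. These points are dense, so $m=0$.

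Now combine the systems, and let $h$ be orthogonal to $\mathcal A_3$. The function $\langle P,1-P\rangle$ is a bounded pointwise limit of members of $\mathcal A_2$. Hence $h\cdot\langle P,1-P\rangle$ is orthogonal to $\mathcal A_1$, and it vanishes on crisp profiles. Completeness of System 1 gives $h=0$ on the noncrisp profiles. Completeness of System 2 then gives $h=0$ on the crisp ones.

Finally, we check the two examples of general position in the text. The first follows from Fubini's theorem. For the second, suppose $\sum_ih_i(\beta_i\cdot z)=0$, and fix $i$. For each $l\ne i$, take a difference in a direction orthogonal to $\beta_l$ but not to $\beta_i$. This removes all other terms and shows that all differences of $h_i$ of order $N-1$ vanish. So $h_i$ is almost everywhere a polynomial. Being bounded, it is constant. ∎

### A.5 Proof of Theorem 4(i)

By (2), $\mu$ and $\mu'$ agree on $\mathcal A_s$. Project all profiles onto the step functions of a dyadic partition. This preserves that agreement and the bound $\|P_t-P_{t'}\|^2\le|t-t'|$. The projected laws converge in $W$ as the partition is refined. We may therefore work in a finite-dimensional Euclidean space, in which all profiles are within distance one of each other. Put $\nu=\mu-\mu'$.

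**Step 1: Gaussian kernels barely distinguish the two laws.** We claim that for $b>0$,

$$\Big|\iint e^{-b\|P-P'\|^2}d\nu(P)\,d\nu(P')\Big|\le8\exp\Big(-\frac{s^2}{b+s}\Big). \tag{5}$$

If $p$ is a polynomial of degree at most $s$, every monomial of $p(\|P-P'\|^2)$ has degree at most $s$ in $P$ or in $P'$. Its double integral against $\nu$ is therefore zero.

Write $z\in[0,1]$ as $(1-\cos\theta)/2$. Then $e^{-bz}=E\cos(K\theta)$, where $K$ is the difference of two independent Poisson variables with mean $b/4$. Each $\cos(k\theta)$ is a polynomial of degree $|k|$ in $z$. Dropping the terms with $|K|>s$ gives a polynomial of degree at most $s$. By Bernstein's inequality, its uniform error is at most

$$\Pr(|K|>s)\le2e^{-s^2/(b+s)}.$$

Since $\nu\otimes\nu$ has total variation norm at most 4, (5) follows.

**Step 2: A random summary has almost the same law under both.** Set $m=\lceil C_0\log(Ns)\rceil$, with $C_0$ a large absolute constant, and $\Delta=2m/s$. If $\Delta>1$ there is nothing to prove, so assume $s\ge2m$.

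Draw independent standard Gaussian vectors $Z_l$ and uniform phases $\theta_l$, for $l=1,\dots,m$. Define $c_l(P)=\cos(\langle Z_l,P\rangle/\Delta+\theta_l)$. Then

$$E[c_l(P)c_l(P')]=\tfrac12\exp\big(-\|P-P'\|^2/2\Delta^2\big). \tag{6}$$

Given these functions and $P$, draw independent signs $\xi_l\in\{-1,1\}$ with means $c_l(P)$.

Given the functions $c_l$, compare the laws of $\xi$ under $\mu$ and $\mu'$. Their difference has Fourier coefficients $\hat\nu(I)=\int\prod_{l\in I}c_l\,d\nu$, for $I\subseteq\{1,\dots,m\}$. Apply (6), and then (5) with $b=|I|/2\Delta^2\le s^2/8m$. Since $s\le s^2/2m$, we obtain

$$E\,\hat\nu(I)^2\le2^{-|I|}\cdot8e^{-8m/5}.$$

Summing over $I$ gives $E\sum_I\hat\nu(I)^2\le8e^{-m}$. By the Cauchy–Schwarz inequality and Parseval's identity, the expected total variation distance between the two laws is at most $2e^{-m/2}$.

For each draw of the functions, couple $(P,\xi)$ and $(P',\xi')$ so that $\xi$ and $\xi'$ are maximally coupled. Overall, $\xi=\xi'$ except with probability $2e^{-m/2}$.

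**Step 3: The summary locates the profile.** By (1), there is a set $\mathcal N$ of $M\le26Ns^2$ points such that every profile of the $N$ true types lies within $\Delta/10$ of $\mathcal N$.

For fixed $P$ and $a\in\mathcal N$, the statistic $m^{-1}\sum_l\xi_lc_l(a)$ is an average of i.i.d. variables in $[-1,1]$. By (6), its mean is $\frac12e^{-\|P-a\|^2/2\Delta^2}$. By Hoeffding's inequality, all these statistics, for both $P$ and $P'$, are within $1/25$ of their means except with probability $4Me^{-m/1250}$.

Suppose this holds and $\xi=\xi'$. Choose $a\in\mathcal N$ with $\|P-a\|\le\Delta/10$. The mean for $P$ exceeds $0.49$, so the mean for $P'$ exceeds $0.41>\frac12e^{-1/2}$. Hence $\|P'-a\|<\Delta$. It follows that

$$W(\mu,\mu')\le1.1\Delta+2e^{-m/2}+4Me^{-m/1250}.$$

For $C_0$ large, the last two terms sum to at most $1/s$. ∎

### A.6 Proof of Theorem 5(i)

**Step 1: Coupling.** Draw a type and a uniform alternative $x$. Draw a uniform $s$-element set $Y\subseteq X\setminus x$, and let $L=\{y\in Y:U(y)<U(x)\}$. For $T\subseteq Y$ we have $\Pr(T\subseteq L\mid x,Y)=\rho(x;T)$. By Möbius inversion,

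$$\Pr(L=A\mid x,Y)=\sum_{A\subseteq T\subseteq Y}(-1)^{|T\setminus A|}\rho(x;T).$$

The laws of $(x,Y,L)$ under the two populations therefore differ in total variation by at most $\sum_j\binom sj2^j\epsilon=3^s\epsilon$. Couple the two experiments so that $(x,Y,L)$ is the same except with this probability.

**Step 2: Concentration.** Fix $g:X\to[-1,1]$ and put $S_g=s^{-1}\sum_{y\in L}g(y)$. Condition on the type, $x$, and $U(x)$. Given $Y$, the events $y\in L$ are independent with probabilities $P(y)$.

By Maclaurin's inequality, the moment generating function of $S_g$ is at most its value when the $s$ alternatives are sampled with replacement from $X\setminus x$. In that experiment each summand is bounded by one. Its second moment is at most $2\|g\|^2$, and its mean is within $2/n$ of $\langle g,P\rangle$. For $\ell\ge1$, Bernstein's inequality gives

$$|S_g-\langle g,P\rangle|\le C\big(\|g\|\sqrt{\ell/s}+\ell/s\big) \tag{7}$$

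except with probability $2e^{-\ell}$.

**Step 3: Conclusion.** Let $\mathcal N$ consist of the profiles of all the types at the levels $0,1/s,\dots,1$. It has at most $M=2N(s+1)$ members. Set $\ell=3\log M$. Except with probability $4/M$, (7) holds in both experiments for every difference $g$ of two members of $\mathcal N$.

By (1), we can choose $a,a'\in\mathcal N$ within $1/s$ of $P,P'$ in $L^1$. Put $g=a-a'$. If $L$ is the same in the two experiments, then

$$\|g\|^2-2/s\le\langle g,P-P'\rangle\le C\big(\|g\|\sqrt{\ell/s}+\ell/s\big).$$

Thus $\|g\|\le C\sqrt{\ell/s}$, and $\|P-P'\|\le\|g\|+2/\sqrt s$. On the exceptional events, $\|P-P'\|\le1$. Taking expectations gives the bound. ∎

### A.7 Proof of Theorems 4(ii) and 5(ii)

**Lemma A.1.** *Fix $d$ disjoint blocks of equal measure and of total measure $\beta\le1/2$. Consider Luce types whose weights equal one outside the blocks and equal a constant in $[1,2]$ on each block. Suppose that every observed choice probability is one of $D$ given functions of the type. Then there are two populations, with at most $D+2$ such types in total, that have the same observed probabilities and satisfy*

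$$W(\mu,\mu')\ge c\sqrt\beta\,(D+2)^{-1/d}.$$

**Proof.** In the root-mean-square metric on $\mathbb R^d$, a ball of radius $\delta$ has volume at most $(5\delta)^d$. So $[1,2]^d$ contains $D+2$ points at mutual distance at least $\delta=(D+2)^{-1/d}/5$. The corresponding weight functions satisfy $\|w-w'\|\ge\sqrt\beta\,\delta$.

The observed probabilities of these types are $D+2$ points of $\mathbb R^D$. By Radon's theorem, they split into two disjoint groups whose convex hulls meet. This gives two populations with no common type and the same observed probabilities.

Under a Luce type, $P=e^{-\tau w}$, where $\tau$ is exponential with rate $w(x)$ given $x$. Hence $\tau\in[1,2]$ with probability at least $1/10$. Take such a $\tau$ and any profile $P'=e^{-\tau'w'}$ of the other population.

Comparing the profiles outside the blocks gives $|e^{-\tau}-e^{-\tau'}|\le\sqrt2\,\|P-P'\|$. The map $p\mapsto p^{w'(y)}$ is 2-Lipschitz on $[0,1]$ for each $y$. Therefore

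$$e^{-4}\|w-w'\|\le\|e^{-\tau w}-e^{-\tau w'}\|\le\|P-P'\|+2|e^{-\tau}-e^{-\tau'}|\le4\|P-P'\|.$$

So every coupling has $E\|P-P'\|\ge c\sqrt\beta\,\delta$. ∎

**Theorem 4(ii).** Take $\beta=1/2$. A choice probability depends only on the region containing the chosen alternative and on the number of menu items in each of the $d+1$ regions. Thus we may take

$$D=(d+1)\binom{s+d+2}{d+1},\qquad\text{so that}\qquad D+2\le(Cs/d)^{d+1}.$$

Since $d\ge\log s$, we have $s^{1/d}\le e$. Hence $(D+2)^{-1/d}\ge c\,d/s$.

**Theorem 5(ii).** Let the blocks be single alternatives, so that $\beta=d/n$. We may take $D=(d+1)2^d(n+1)$. Since $d\ge\log n$, we have $D+2\le C^d$. The lemma gives $W(\mu,\mu')\ge c\sqrt{d/n}$. ∎

### A.8 Proof of Proposition 2

Fix a Lipschitz probability density $\chi$ supported on $[1/4,3/4]$. On a Luce profile $P=e^{-\tau w}$, define $\Phi(P)=\chi(\langle P,1\rangle)f(w)$. On the profiles of deliberate types, define $\Phi(P)=0$. Since $\langle P,1\rangle=t$ is uniform and independent of the type,

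$$\int\Phi\,d\mu=(1-\alpha)\int f\,d\eta_1 .$$

If a Luce profile has mean in $[1/4,3/4]$, then $\tau\in[K^{-1}\log(4/3),\,K\log4]$. Its values therefore lie in $[c_K,1-c_K]$ for some $c_K>0$. On these profiles, $w=\log P/\langle\log P,1\rangle$ is a $C_K$-Lipschitz function of $P$.

These profiles are also at distance at least $c_K/\sqrt2$ from every deliberate profile. This is because a deliberate profile takes the values 0 and 1 except at one alternative at most. As $\chi$ is Lipschitz and vanishes outside $[1/4,3/4]$, it follows that $\Phi$ is $C_K$-Lipschitz on all the profiles involved. This proves the displayed bound, and $f=1$ gives the bound on $|\alpha-\alpha'|$.

For the last claim, let $\zeta(x,y)$ be the sign of $\alpha\rho_2(x;y)-\alpha'\rho_2'(x;y)$. Let $f(w)$ be the average over pairs of $\zeta(x,y)\,w(x)/(w(x)+w(y))$. This function is bounded by one and is $C_K$-Lipschitz. Equality of binary choices gives

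$$\alpha\rho_2-\alpha'\rho_2'=(1-\alpha')\rho_1'-(1-\alpha)\rho_1 .$$

Applying the displayed bound to a rescaling of $f$ completes the proof. ∎

## References

Alós-Ferrer, C., E. Fehr, and N. Netzer (2021): "Time Will Tell: Recovering Preferences When Choices Are Noisy," *Journal of Political Economy*, 129.

Apesteguia, J., M. A. Ballester, and J. Lu (2017): "Single-Crossing Random Utility Models," *Econometrica*, 85.

Barberà, S., and P. K. Pattanaik (1986): "Falmagne and the Rationalizability of Stochastic Choices in Terms of Random Orderings," *Econometrica*, 54.

Block, H. D., and J. Marschak (1960): "Random Orderings and Stochastic Theories of Responses," in *Contributions to Probability and Statistics*, Stanford University Press.

Chambers, C. P., and C. Turansick (2025): "The Limits of Identification in Discrete Choice," *Games and Economic Behavior*.

Chierichetti, F., R. Kumar, and A. Tomkins (2018): "Learning a Mixture of Two Multinomial Logits," *ICML*.

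Falmagne, J.-C. (1978): "A Representation Theorem for Finite Random Scale Systems," *Journal of Mathematical Psychology*, 18.

Fishburn, P. C. (1998): "Stochastic Utility," in *Handbook of Utility Theory*, vol. 1, Kluwer.

Fox, J. T., and A. Gandhi (2016): "Nonparametric Identification and Estimation of Random Coefficients in Multinomial Choice Models," *RAND Journal of Economics*, 47.

Fox, J. T., K. Kim, S. P. Ryan, and P. Bajari (2012): "The Random Coefficients Logit Model Is Identified," *Journal of Econometrics*, 166.

Gul, F., P. Natenzon, and W. Pesendorfer (2014): "Random Choice as Behavioral Optimization," *Econometrica*, 82.

Gul, F., and W. Pesendorfer (2006): "Random Expected Utility," *Econometrica*, 74.

Hoppen, C., Y. Kohayakawa, C. G. Moreira, B. Ráth, and R. M. Sampaio (2013): "Limits of Permutation Sequences," *Journal of Combinatorial Theory, Series B*, 103.

Ichimura, H., and T. S. Thompson (1998): "Maximum Likelihood Estimation of a Binary Choice Model with Random Coefficients of Unknown Distribution," *Journal of Econometrics*, 86.

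Kahneman, D. (2011): *Thinking, Fast and Slow*, Farrar, Straus and Giroux.

Kops, C., P. Manzini, M. Mariotti, and I. Pasichnichenko (2026): "Identifying Behavioral Types," arXiv:2602.10756.

Král', D., and O. Pikhurko (2013): "Quasirandom Permutations Are Characterized by 4-Point Densities," *Geometric and Functional Analysis*, 23.

Li, J., Y. Rabani, L. J. Schulman, and C. Swamy (2015): "Learning Arbitrary Statistical Mixtures of Discrete Distributions," *STOC*.

Lu, J., and K. Saito (2022): "Mixed Logit and Pure Characteristics Models," working paper.

Manski, C. F. (1975): "Maximum Score Estimation of the Stochastic Utility Model of Choice," *Journal of Econometrics*, 3.

Manzini, P., and M. Mariotti (2018): "Dual Random Utility Maximisation," *Journal of Economic Theory*, 177.

Masatlioglu, Y., and T. P. Vu (2026): "Decision Making under Dual-System Thinking," arXiv:2605.27698.

McFadden, D., and K. Train (2000): "Mixed MNL Models for Discrete Response," *Journal of Applied Econometrics*, 15.

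Newey, W. K., and J. L. Powell (2003): "Instrumental Variable Estimation of Nonparametric Models," *Econometrica*, 71.

Rahimi, A., and B. Recht (2007): "Random Features for Large-Scale Kernel Machines," *NeurIPS*.

Sachdeva, S., and N. K. Vishnoi (2014): "Faster Algorithms via Approximation Theory," *Foundations and Trends in Theoretical Computer Science*, 9.

Tang, W. (2020): "Learning an Arbitrary Mixture of Two Multinomial Logits," arXiv:2007.00204.

Tian, K., W. Kong, and G. Valiant (2017): "Learning Populations of Parameters," *NeurIPS*.

Turansick, C. (2022): "Identification in the Random Utility Model," *Journal of Economic Theory*, 203.

Yellott, J. I. (1977): "The Relationship between Luce's Choice Axiom, Thurstone's Theory of Comparative Judgment, and the Double Exponential Distribution," *Journal of Mathematical Psychology*, 15.

Zhang, X., X. Zhang, P.-L. Loh, and Y. Liang (2022): "On the Identifiability of Mixtures of Ranking Models," arXiv:2201.13132.
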